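\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\SW{{\mathscr W}}
\newcommand\SE{{\mathscr E}}
\newcommand\eps{\varepsilon}
\newcommand\n{\nabla}
\newcommand\step[1]{\smallbreak\noindent{\bf Step #1 }}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Horizontal diffusion without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate diffusion, coupling, damped parallel transport, Killing
tensor, Wasserstein contraction, sub-Riemannian geometry}

\begin{abstract}\noindent
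We construct horizontal diffusion in $C^1$ path space for all generators of
constant rank and all generators in H\"ormander form. Next we take an arbitrary
smooth diffusion operator and an arbitrary Riemannian metric. We prove that
paths can be moved by families of diffusions, with a locally exponential
deterministic bound on their speed, if and only if the symbol of the operator
is a Killing tensor. No assumption on the rank is made, and the optimal rate is
found. This characterizes $L^\infty$ Wasserstein contraction along the heat
flow. In dimension three we obtain locally bounded derivatives for every
contact sub-Laplacian, and we exhibit a bracket generating plane field for
which they cannot be obtained by any coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}\label{S1}

Let $L$ be a diffusion operator on a manifold $M$ and let $\varphi$ be a $C^1$
path in $M$. Can the $L$-diffusions issued from the points $\varphi(u)$ be
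realized together, as a family $X_t(u)$, so that $\partial_uX_t(u)$ obeys a
local deterministic bound? This question was raised by Arnaudon, Coulibaly and
Thalmaier \cite{ACT}. For elliptic $L$, possibly depending on time, they
answered it positively by solving
\begin{equation}\label{ODE}
\partial_uX_t(u)=W(X(u))_t\,\dot\varphi(u),
\end{equation}
with $W$ the deformed parallel translation. For degenerate operators of
constant rank they obtained \eqref{ODE} at $u=0$ only, and left the solution of
the equation open \cite[Remark 5.3]{ACT}. We study the question here without
ellipticity.

In Section~\ref{S2} we solve \eqref{ODE} for every operator of constant rank and
every metric connection on its horizontal bundle. This is a special case of a
construction valid for all operators in H\"ormander form. Instead of iterating
couplings, we solve one It\^o equation in a Hilbert space of paths. Rotating
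the noise is a familiar device in path space \cite{Dr}, and so are two-parameter
equations involving parallel transport \cite{No}.

In the degenerate case existence does not imply boundedness. Our main result,
Theorem~\ref{main}, applies to any $L$, of constant rank or not, and to any
Riemannian metric $g$. For $M$ compact and data independent of time it says
that families with
$$
|\partial_uX_t(u)|_g\le e^{Ct}\,|\dot\varphi(u)|_g
$$
exist over all paths, for some $C$, \emph{if and only if the symbol of $L$ is a
Killing tensor of $g$}. It also gives the best constant, in terms of a curvature
$\kappa$ which is the one of \cite{ACT} when the symbol is $g^{-1}$. The key
point is that the Killing equation alone keeps $\kappa$ locally bounded below,
even where the rank jumps. In Section~\ref{S4} we deduce that lower bounds on
$\kappa$ are equivalent to $L^\infty$ Wasserstein contraction.

Section~\ref{S5} returns to the original question, where no metric is
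prescribed. A bounded derivative forces the Hamiltonian flow of the symbol to
have a first integral comparable to a norm. Conversely, in constant rank, a
first integral which is a smooth Finsler norm yields a bounded derivative. For
rank two in dimension three we conclude that the answer is positive near every
contact point, but negative in general, even under H\"ormander's condition.

The closest earlier work is by Veysseire \cite{Ve}. He found the Killing
equation, his condition (H), as the condition for coupling two diffusions with
a distance of finite variation, and he studied the rate for nearby points when
the symbol has full rank. For elliptic $L$ our construction should be seen as
the infinitesimal form of his coupling, and we claim no novelty for the
condition or the rate in that case. Wu \cite{Wu} uses infinitesimal rotations
of the noise, and the drift in formula \eqref{length} below, to give sufficient
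conditions for $L^2$ Wasserstein contraction. Connections with a metric adjoint
are discussed in \cite[Section 1.3]{ELL}. For metrics extending a sub-Riemannian
one, Grong and Thalmaier \cite[Section 3.2]{GT} show that they exist exactly
when the two geodesic flows commute. Contraction was characterized by von
Renesse and Sturm \cite{RS} for Brownian motion, and by Monmarch\'e \cite{Mo}
for constant diffusion matrices on $\R^d$. For its duality with gradient
estimates see \cite{Ku}.

Two points remain open. For degenerate $L$, the families attaining the optimal
rate are only shown to be Lipschitz in $u$; we obtain $C^1$ families with a
bounded derivative in constant rank, at a possibly worse rate. And when no
metric is prescribed, our necessary and sufficient conditions differ by the
smoothness and convexity required of the first integral.

We now fix notation. The manifold $M$ is connected, has no boundary, and is
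embedded as a closed submanifold of some $\R^\ell$. In charts, or in the
coordinates of $\R^\ell$,
$$
L=L(t)=\tfrac12a^{ij}\partial_{ij}+b^i\partial_i,\qquad a\ge0,
$$
with coefficients smooth in $(t,x)$. The time argument is often omitted. We
write $E$ for the image of the symbol $a$, and $H(p)=\frac12a(p,p)$ for
$p\in T^*M$. The Poisson bracket is
$\{f,h\}=\partial_xf\,\partial_ph-\partial_pf\,\partial_xh$. Since $a$ has a
locally Lipschitz square root, $L$-diffusions exist and are unique in law up to
their lifetime \cite{SV}.

Let $I$ be a compact interval containing $0$. A \emph{family of $L$-diffusions
over} $\varphi\in C^1(I,M)$ is a continuous adapted process $(X_t)_{t<\zeta}$ in
$C(I,M)$, starting at $\varphi$, such that each $X(u)$ is an $L$-diffusion on
$[0,\zeta[$ for the given filtration. Here $\zeta$ is the explosion time: if
$\zeta<\infty$, the paths $X_t$, $t<\zeta$, do not stay in a compact subset of
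$M$. We speak of a \emph{$C^1$ family} if the process is continuous in
$C^1(I,M)$. Finally, $(U_j)$ is an exhaustion of $M$ by relatively compact open
sets, with $\varphi(I)\subset U_1$ and $\overline U_j\subset U_{j+1}$.

\section{Horizontal diffusion on $C^1$ path space}\label{S2}

In this Section we use the coordinates of $\R^\ell$, and $D$ denotes the
differential. Suppose first that
$$
L=\tfrac12\sum_{i=1}^mA_i^2+A_0
$$
with smooth time-dependent vector fields $A_i$, and put
$\sigma=(A_1,\dots,A_m)$, so that $a=\sigma\sigma^*$. A \emph{connection form}
is a time-dependent map $\Omega\colon TM\to\mathfrak{so}(m)$ which is positively
homogeneous of degree one and smooth off the zero section. It need not be
linear. For a path $\gamma$, define $O_u(\gamma)\in SO(m)$ by
$$
\partial_uO_u=-\Omega(\dot\gamma(u))\,O_u,\qquad O_0=1,
$$
and for $v\in TM$ set $\beta(v)=D\sigma(v)-\sigma\,\Omega(v)$.

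\begin{thm}\label{exist}
Let $\Omega$ be a connection form, $B$ a Brownian motion in $\R^m$, and
$\varphi\in C^1(I,M)$. There is a unique $C^1$ family of $L$-diffusions over
$\varphi$ satisfying the It\^o equations
\begin{equation}\label{SDE}
dX_t(u)=\sigma(X_t(u))\,dB_t(u)+b(X_t(u))\,dt,\qquad dB_t(u)=O_u(X_t)\,dB_t.
\end{equation}
For every $u$, the derivative $J_t=\partial_uX_t(u)$ solves
\begin{equation}\label{der}
dJ_t=\beta(J_t)\,dB_t(u)+Db(J_t)\,dt,\qquad J_0=\dot\varphi(u).
\end{equation}
In particular, if $M$ is compact, the family exists for all time.
\end{thm}

\begin{definition}
This family is the \emph{horizontal $L$-diffusion} over $\varphi$ associated
with $\Omega$.
\end{definition}

Suppose next that $a$ has constant rank. Then $E$ is a vector bundle with metric
$a^{-1}$. Fix a metric connection on $E$, smooth in time. Its parallel sections
along a path $\gamma$ solve an equation $\partial_ue=\Gamma(\dot\gamma)e$ in
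$\R^\ell$, with $\Gamma(v)$ linear in $v$. Write $P^\gamma_{0,u}$ for the
parallel transport. For an $L$-diffusion $X$, put $d_mX=dX-b(X)\,dt$ and define
$W=W(X)$ by
\begin{equation}\label{W}
dW_t=\Gamma(W_t)\,d_mX_t+Db(W_t)\,dt,\qquad W_0=\mathrm{Id}_{T_{X_0}M}.
\end{equation}
This equation results from differentiating a parallel coupling on the diagonal.
So $W$ is the derivative process of \cite[Theorem 5.2]{ACT}, where its covariant
form is given. For elliptic $L$ and the Levi-Civita connection of $a^{-1}$, it is
the deformed parallel translation of \cite[Sections 2 and 3]{ACT}.

\begin{thm}\label{rank}
Let $L$ have constant rank, let $\varphi\in C^1(I,M)$, and let $X^0$ be an
$L$-diffusion starting at $\varphi(0)$. For any metric connection on $E$, there
is a unique $C^1$ family of $L$-diffusions over $\varphi$ which solves
\eqref{ODE} with $X(0)=X^0$. It is adapted to the filtration of $X^0$ and
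satisfies
\begin{equation}\label{par}
d_mX_t(u)=P^{X_t}_{0,u}\,d_mX^0_t.
\end{equation}
\end{thm}

\begin{remark}
By uniqueness, the families for different intervals $I$ are consistent. A path
defined on $\R$ is thus moved for as long as the segment between $0$ and $u$ has
not exploded. This time can be shorter than the lifetime $\xi$ of $X^0$, even
for elliptic $L$ on a complete manifold, so the lifetime stated in
\cite[Theorem 2.1]{ACT} has to be amended. Take $L=\frac12\partial^2+x^2\partial$
on $\R$ and $\varphi(u)=u$. All the $X(u)$ are driven by the same Brownian
motion, whence
$$
X_t(u)-X_t^0=\frac{u\,e_t}{1-u\int_0^te_s\,ds},\qquad
e_t=\exp\Big(2\int_0^tX^0_s\,ds\Big).
$$
Given $0<t<\xi$, this explodes before $t$ if $u$ is large. A common lifetime
does hold under a curvature bound, see Theorem~\ref{main}~d).
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{exist}}]
Fix $j$ and a finite time horizon. Multiply the $A_i$ and $\Omega$ by a cut-off
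function equal to $1$ near $\overline U_j$. Extend them to $\R^\ell$, with
compact support in $x$, by means of a tubular retraction. By homogeneity each of
the maps $\Omega(x,v)$, $\beta(x,v)$ and $Db(x)v$, call it $\Lambda$, satisfies
\begin{equation}\label{lip}
|\Lambda(x,v)|\le C|v|,\qquad
|\Lambda(x,v)-\Lambda(x',v')|\le C\big(|v-v'|+|v|\,|x-x'|\big).
\end{equation}

\step1 We solve the modified equation in the Hilbert space
$\HH=H^1(I,\R^\ell)$. Let $\Sigma(\gamma)(u)=\sigma(\gamma(u))O_u(\gamma)$. Since
the $O_u$ are orthogonal,
\begin{align*}
\|O(\gamma)-O(\gamma')\|_\infty
&\le\int_I|\Omega(\gamma,\dot\gamma)-\Omega(\gamma',\dot\gamma')|\,du\\
&\le C(1+\|\gamma\|_\HH)\|\gamma-\gamma'\|_\HH.
\end{align*}
Moreover $\partial_u\Sigma(\gamma)=\beta(\gamma,\dot\gamma)O(\gamma)$. By
\eqref{lip} and the embedding of $\HH$ in $C(I,\R^\ell)$, the maps
$\Sigma\colon\HH\to\HH^m$ and $\gamma\mapsto b\circ\gamma$ are Lipschitz on
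bounded sets and have linear growth. By the standard theory \cite{DZ},
\begin{equation}\label{hilb}
dX_t=\Sigma(X_t)\,dB_t+b\circ X_t\,dt,\qquad X_0=\varphi,
\end{equation}
has a unique solution, which is global, and $\sup_t\|X_t\|_\HH$ has moments of
all orders.

Evaluation at $u$ is a continuous linear map on $\HH$, and it turns
\eqref{hilb} into \eqref{SDE}. By L\'evy's theorem $B(u)$ is a Brownian motion.
So $X(u)$ is a diffusion for the modified operator, and it stays in $M$ because
the $A_i$ are tangent to $M$. By continuity this holds for all $u$ at once.

\step2 We show that the solution is continuous in $C^1(I,M)$. For $u\in I$ and
$v\in\R^\ell$, let $J(u,v)$ solve
$$
dJ=\beta(X(u),J)\,O_u(X)\,dB+Db(X(u))J\,dt,\qquad J_0=v.
$$
By \eqref{lip}, $\E\sup_t|J_t(u,v)|^p\le C_p|v|^p$ for all $p\ge2$. We also have
$$
|X_t(u)-X_t(u')|+|O_u(X_t)-O_{u'}(X_t)|\le C\,\|X_t\|_\HH\,|u-u'|^{1/2}.
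$$
The inequalities of Burkholder--Davis--Gundy, H\"older and Gronwall then give,
for $v,v'$ in a bounded set,
$$
\E\sup_t|J_t(u,v)-J_t(u',v')|^p\le C_p\big(|u-u'|^{1/2}+|v-v'|\big)^p.
$$
By Kolmogorov's criterion $J$ has a version continuous in $(t,u,v)$. Hence
$K_t(u)=J_t(u,\dot\varphi(u))$ is continuous in $(t,u)$.

Apply $\partial_u\colon\HH\to L^2(I,\R^\ell)$ to \eqref{hilb}. For given $X$, we
obtain an equation for $\partial_uX$ in $L^2(I,\R^\ell)$ with Lipschitz
coefficients. By the stochastic Fubini theorem $K$ solves the same equation.
Therefore $\partial_uX=K$, which proves the claim and \eqref{der}.

\step3 Evaluations separate the points of $\HH$. So any $C^1$ family satisfying
\eqref{SDE} solves \eqref{hilb} until it leaves $U_j$. This gives uniqueness. It
also shows that the solutions built for different $j$ agree up to these exit
times, and we patch them together.
\end{proof}

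\begin{proof}[Proof of Theorem~\textup{\ref{rank}}]
A. {\it Existence.} Let $\sigma$ be the nonnegative square root of the
$\ell\times\ell$ matrix $a$. It is smooth because the rank is constant, and its
columns put $L$ in H\"ormander form. It vanishes on $E^\perp\subset\R^\ell$ and
maps $E$, with the Euclidean metric, isometrically onto $(E,a^{-1})$. Pull the
given connection back by this isometry and add a metric connection on $E^\perp$.
The result is a metric connection $d+\Omega$ on $M\times\R^\ell$ with
$$
\sigma(\gamma(u))\,O_u(\gamma)=P^\gamma_{0,u}\,\sigma(\gamma(0)),\qquad
\hbox{hence}\quad\beta(v)=\Gamma(v)\sigma.
$$
With the help of an independent Brownian motion, complete the martingale
$\int(\sigma|_E)^{-1}d_mX^0$ by a component in $E^\perp$ to a Brownian motion
$B$. Theorem~\ref{exist} gives a family with $X(0)=X^0$, for which \eqref{SDE}
reads \eqref{par} and \eqref{der} reads \eqref{ODE}. The added component does
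not enter \eqref{hilb}. That equation is thus driven by a martingale adapted to
$X^0$, and its solution is adapted to $X^0$ too.

\smallbreak
B. {\it Uniqueness.} Let $Y$ be a $C^1$ family solving \eqref{ODE} with
$Y(0)=X^0$. Stop it at a time $T$ up to which $t$ and $\|Y_t\|_{C^1}$ are
bounded, and let $N(u)$ be the martingale part of $Y(u)$. Integrating
\eqref{W} in $u$ gives
$$
N_t(u)=N_t(0)+\int_0^u\Big(\int_0^t\Gamma(\partial Y_s(w))\,dN_s(w)\Big)dw.
$$
By the stochastic Fubini theorem, $\tilde N(u)=\int P^{Y}_{0,u}\,dN(0)$ satisfies
the same relation, and $\tilde N(0)=N(0)$. It\^o's isometry yields
$$
\E|N_T(u)-\tilde N_T(u)|^2\le C\,\Big|\int_0^u\E|N_T(w)-\tilde N_T(w)|^2dw\Big|.
$$
So $N=\tilde N$ by Gronwall's lemma. Thus $Y$ satisfies \eqref{par}, hence
\eqref{SDE}, and Theorem~\ref{exist} applies.
\end{proof}

\section{Families with bounded derivative}\label{S3}

Now $L(t)$ is arbitrary, and $g(t)$ is any smooth family of Riemannian metrics.
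We denote by $|\cdot|_t$, $\rho_t$, $\n$ and $R$ the norm, distance, Levi-Civita
connection and curvature of $g(t)$, and use $g(t)$ to identify vectors with
covectors. Write
$$
L=\tfrac12\tr(a\,\n d)+Z,\qquad
\Ric_a(v,v)=a^{ij}\langle R(v,\partial_i)\partial_j,v\rangle.
$$
Recall that $a$ is a \emph{Killing tensor} if $\langle(\n_va)v,v\rangle=0$ for
all $v$. Equivalently, $H$ is constant along geodesics, that is,
$\{H,|p|^2\}=0$.

For a unit vector $v\in T_xM$, let $\Pi$ be the orthogonal projection onto
$v^\perp$ and define
\begin{align}
q(v)&=\sup_S\big\{\tr(S\,\n_va)-\tr(\Pi SaS)\big\}\in[0,\infty],\label{q}\\
\kappa(t,v)&=\Ric_a(v,v)-\dot g(v,v)-2\langle\n_vZ,v\rangle-q(v),\label{kappa}
\end{align}
where $S$ runs over the symmetric endomorphisms of $T_xM$. If $a=g^{-1}$, then
$q=0$ and $\kappa$ is the curvature of \cite[Theorem 4.1]{ACT}.

\begin{thm}\label{main}
{\rm a)} If $a(t)$ is a Killing tensor of $g(t)$ for every $t$, then $\kappa$ is
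locally bounded below. Otherwise $\kappa$ takes the value $-\infty$.

{\rm b)} For a continuous function $k$ on $\R_+\times M$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $\kappa(t,v)\ge k(t,x)$ for all $t,x$ and all unit vectors
$v\in T_xM$.
\item[(ii)] For each $s\ge0$ and each $\varphi\in C^1(I,M)$ there is a family of
$L$-diffusions over $\varphi$, started at time $s$, such that almost surely, for
all $t<\zeta$, the path $X_t$ is Lipschitz and
\begin{equation}\label{bound}
|\partial_uX_t(u)|_t\le
\exp\Big(-\frac12\int_s^tk(r,X_r(u))\,dr\Big)\,|\dot\varphi(u)|_s
\quad\hbox{for a.e. }u.
\end{equation}
\end{enumerate}

{\rm c)} If $L$ is elliptic and {\rm(i)} holds, the family in {\rm(ii)} can be
taken to be the horizontal diffusion associated with a connection form. In
particular it is $C^1$.

{\rm d)} If every $g(t)$ is complete and $k$ is bounded below on bounded time
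intervals, then in {\rm(ii)} the time $\zeta$ is the lifetime of each $X(u)$.
\end{thm}

\begin{remark}
By a) and b), a bound \eqref{bound} with some continuous $k$ is available over
all paths exactly when the symbol is a Killing tensor. The drift plays no role
in this. Besides $a=g^{-1}$, examples are left invariant operators on a Lie group
with a right invariant metric, and $\frac12(\partial_x^2+x^2\partial_y^2)$ with
$g=dx^2+dy^2/(1+x^2)$, where the rank jumps. No smooth factorization
$a=\sigma\sigma^*$ is assumed.
\end{remark}

The following estimate is the heart of the proof. Without the projection $\Pi$
it is Oleinik's inequality, valid for all $a\ge0$ (see \cite[Section 3.2]{SV}).
The Killing equation is what allows $\Pi$ to be inserted.

\begin{lem}\label{key}
Let $a(t)\ge0$ be a Killing tensor of $g(t)$ for every $t$. For $(t,x)$ in a
compact set there is a constant $C$ such that, for all unit $v\in T_xM$ and all
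symmetric $S$,
$$
\tr(S\,\n_va)\le C\,\tr(\Pi SaS)^{1/2}.
$$
\end{lem}

\begin{proof}
The tensor $a+\eps g^{-1}$ is Killing and has the same covariant derivative as
$a$. We may therefore assume $a>0$, provided the constants depend only on $g$
and on upper bounds for $a$, $\n a$ and $\n^2a$.

Let $\gamma(s)$, $|s|\le s_0$, be the geodesic with $\dot\gamma(0)=v$. Here $s_0$
is chosen uniformly, so that all these geodesics stay in one compact set. Work in
a parallel orthonormal frame, in which $\dot\gamma=v$ is constant. By the Killing
equation $\langle av,v\rangle$ is constant. The Hamiltonian flow of $H$ commutes
with the geodesic flow, so it deforms $\gamma$ through geodesics, with variation
field $\partial_pH=av$. Hence
$$
Y=av/\langle av,v\rangle^{1/2}
$$
is a Jacobi field along $\gamma$.

By the Cauchy--Schwarz inequality $a_1:=a-Y\otimes Y\ge0$. In particular $Y$ is
bounded. The Jacobi equation then bounds $Y''$, and interpolation bounds $Y'$.
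Consequently $a_1$ is bounded in $C^2([-s_0,s_0])$. Taylor's formula for the
nonnegative function $\langle a_1e,e\rangle$ gives, at $s=0$ and for unit $e$,
\begin{equation}\label{gla}
|\langle a_1'e,e\rangle|\le C\langle a_1e,e\rangle^{1/2}.
\end{equation}
Since $\langle Y,v\rangle$ is constant and $a_1v=0$, we have $Y'=\Pi Y'$ and
$a_1=\Pi a_1\Pi$. Let $(e_i)$ be an orthonormal basis of eigenvectors of
$\Pi S\Pi$, with eigenvalues $\lambda_i$. Then at $s=0$,
\begin{align*}
\tr(Sa')&=2\langle\Pi SY,Y'\rangle+\sum_i\lambda_i\langle a_1'e_i,e_i\rangle,\\
\tr(\Pi SaS)&=|\Pi SY|^2+\sum_i\lambda_i^2\langle a_1e_i,e_i\rangle.
\end{align*}
The result follows from \eqref{gla} and the bound on $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
In the Killing case Lemma~\ref{key} gives $q\le C^2/4$ locally. If
$\langle(\n_va)v,v\rangle\ne0$, the matrices $S=\lambda\,v\otimes v$,
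$\lambda\in\R$, show that $q(v)=\infty$. This proves a). From now on the starting
time is $s=0$.

\step1 We compute the length of $J=\partial_uX(u)$ for a horizontal diffusion.
As $\Omega$ is skew, $\beta(v)\sigma^*+\sigma\beta(v)^*=Da(v)$. Using this,
It\^o's formula gives for smooth $f$
$$
d\big(df(J)\big)=\big(d(\sigma f)(J)-(\sigma f)\,\Omega(J)\big)\,dB(u)
+d(Lf)(J)\,dt,
$$
where $\sigma f=(A_1f,\dots,A_mf)$. So \eqref{der} has the same form in every
chart. In a normal chart of $g(t)$,
\begin{align*}
g_x(v,v)&=|v|^2-\tfrac13\langle R(v,x)x,v\rangle+O(|x|^3),\\
b(x)&=Z(x)-\tfrac13\textstyle\sum_iR(x,A_i)A_i+O(|x|^2).
\end{align*}
Apply the generator of $(t,X,J)$ to $|v|_t^2$ at the centre of this chart. The
second derivatives of $g$ contribute $-\frac13\Ric_a(v,v)$, and $Db$ contributes
$2\langle\n_vZ,v\rangle-\frac23\Ric_a(v,v)$. With
$\hat\beta(v)=\n_v\sigma-\sigma\Omega(v)$ and the Hilbert--Schmidt norm, we get
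\begin{equation}\label{length}
\begin{split}
d|J|_t^2&=2\big\langle J,\hat\beta(J)\,dB(u)\big\rangle\\
&\quad+\big(|\hat\beta(J)|^2-\Ric_a(J,J)+2\langle\n_JZ,J\rangle
+\dot g(J,J)\big)\,dt.
\end{split}
\end{equation}

\step2 We prove c). Write $a=\sigma\sigma^*$ as in the proof of
Theorem~\ref{rank}; now $\sigma$ is onto $TM$. For unit $v$, the quadratic form
$S\mapsto\tr(\Pi SaS)=|\Pi S\sigma|^2$ has kernel $\R\,v\otimes v$. By a), the
tensor $a$ is Killing, so $S\mapsto\tr(S\n_va)$ vanishes on this kernel. Hence
the supremum \eqref{q} is attained at a unique $S$ with $\langle Sv,v\rangle=0$.
This $S$ is smooth in $(t,v)$ and satisfies
$$
\n_va=\Pi Sa+aS\Pi,\qquad q(v)=|\Pi S\sigma|^2.
$$
Put $N=\n_v\sigma-\Pi S\sigma$. The first identity says that $N\sigma^*$ is skew.
Let $\sigma^+=\sigma^*a^{-1}$, so that $P=\sigma^+\sigma$ is an orthogonal
projection and $\sigma^+NP=\sigma^+N\sigma^*(\sigma^+)^*$ is skew. Then
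$$
\Omega(v)=\sigma^+N-(1-P)(\sigma^+N)^*
$$
is skew and $\sigma\Omega(v)=N$. Extend $\Omega$ by homogeneity to a connection
form. For unit $v$ we have $\hat\beta(v)=\Pi S\sigma$, so $\hat\beta(v)^*v=0$ and
$|\hat\beta(v)|^2=q(v)$. Equation \eqref{length} becomes
$$
d|J|^2_t=-\kappa(t,J/|J|_t)\,|J|_t^2\,dt.
$$
This gives \eqref{bound} almost surely for each $u$, and by continuity for all
$u$ at once.

\step3 We prove that (i) implies (ii). The operator
$L_n=L+\frac1{2n}\Delta_{g(t)}$ is elliptic, with symbol $a+g^{-1}/n$. Passing
from $L$ to $L_n$ changes neither $Z$ nor $\n a$, and it does not increase $q$.
So the curvature of $L_n$ is at least $\kappa+\frac1n\Ric$. It is therefore
bounded below by continuous functions $k_n$ converging locally uniformly to $k$.
Let $X^n$ be the family given by Step~2 for $L_n$ and $k_n$. Let $\tau^n_j$ be
the minimum of $j$ and the first time at which the path $X^n_t$ leaves $U_j$, and
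put $Y^{n,j}_t=X^n_{t\wedge\tau^n_j}$.

Fix $j$. By \eqref{bound}, $Y^{n,j}$ is Lipschitz in $u$ with a deterministic
constant independent of $n$. The coefficients of $L_n$ are uniformly bounded on
$[0,j]\times\overline U_j$, so
$$
\E|Y^{n,j}_t(u)-Y^{n,j}_{t'}(u)|^p\le C_{p,j}|t-t'|^{p/2}.
$$
Thus $(Y^{n,j})_n$ is tight in $C([0,j]\times I,\overline U_j)$. By a diagonal
extraction and Skorokhod's theorem, we may assume that
$(Y^{n,j},\tau^n_j)\to(Y^j,\tau_j)$ almost surely for every $j$.

In the limit $\tau_j\le\tau_{j+1}$ and $Y^j_t=Y^{j+1}_{t\wedge\tau_j}$. Moreover
$Y^j$ stays in $\overline U_j$, and $Y^j_{\tau_j}$ meets $\partial U_j$ if
$\tau_j<j$. So the $Y^j$ define a process $X$ with explosion time
$\zeta=\sup_j\tau_j$. Take the right-continuous filtration generated by the
continuous processes $(Y^j_t,t\wedge\tau_j)$, $j\ge1$. The $\tau_j$ are stopping
times for it. For smooth $f$, the process
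$$
f(Y^j_t(u))-\int_0^{t\wedge\tau_j}Lf(Y^j_r(u))\,dr
$$
is the bounded limit of the corresponding martingales for $L_n$. Testing
against bounded continuous functions of the past of finitely many generating
processes shows that it is a martingale. Hence $X$ is a family of
$L$-diffusions. Finally, length is lower semicontinuous under uniform
convergence. So for all $t<\zeta$ and $u<u'$ the $g(t)$-length of $X_t|_{[u,u']}$
is at most the integral over $[u,u']$ of the right-hand side of \eqref{bound}.
This proves (ii).

\step4 We prove that (ii) implies (i). Let $v\in T_xM$ be a unit vector and $S$ a
symmetric endomorphism. Choose $f\in C_c^\infty(M)$ with gradient $v$ and Hessian
$S$ at $x$, for $g(0)$, and put $f_t=f-tL(0)f$. At $(0,x)$, the Ricci identity
gives
\begin{align*}
2L|df|&=\tr(a\,\n_v\n df)+\Ric_a(v,v)+\tr(\Pi SaS)+2\langle SZ,v\rangle,\\
2\,d(Lf)(v)&=\tr(a\,\n_v\n df)+\tr(S\n_va)+2\langle\n_vZ,v\rangle
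+2\langle SZ,v\rangle.
\end{align*}
Therefore, at this point,
\begin{equation}\label{boch}
\begin{split}
2(\partial_t+L)|df_t|_t&=\Ric_a(v,v)-\dot g(v,v)-2\langle\n_vZ,v\rangle\\
&\quad-\tr(S\n_va)+\tr(\Pi SaS).
\end{split}
\end{equation}
The infimum of the right-hand side over $S$ is $\kappa(0,v)$.

Suppose $\kappa(0,v)<k(0,x)$. For a suitable $S$ there are then $t_0,\eta>0$ and
a relatively compact neighbourhood $V$ of $x$ such that, on
$[0,t_0]\times\overline V$,
$$
df_t\ne0,\qquad(\partial_t+L-k/2)|df_t|_t\le-\eta.
$$
Let $\varphi\colon[0,\delta]\to V$ be a unit speed gradient line of $f$, and let
$X$ be given by (ii). Set
$$
\Xi_t=f_t(X_t(\delta))-f_t(X_t(0)),\qquad
\Upsilon_t=\int_0^\delta e^{-\frac12\int_0^tk(r,X_r(u))dr}\,|df_t|_t(X_t(u))\,du.
$$
Then $\Xi_0=\Upsilon_0$, and $\Xi_t\le\Upsilon_t$ by \eqref{bound}. For
$0<t\le t_0$, let $\theta>0$ be the minimum of $t$ and the first time at which
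the path leaves $V$. Since $(\partial_r+L)f_r=O(r)$, It\^o's formula gives
$$
\E\,\Xi_\theta\ge\Xi_0-Ct\,\E\theta,\qquad
\E\Upsilon_\theta\le\Upsilon_0-\eta'\delta\,\E\theta,
$$
with $C$ and $\eta'>0$ independent of $t$. Thus $\eta'\delta\le Ct$, which is
absurd for small $t$.

\step5 We prove d). For $K$ compact and $T,\lambda<\infty$, the set of $y$ such
that $\rho_t(y,K)\le\lambda$ for some $t\le T$ is relatively compact. Indeed,
fix $t_1$. For $t$ near $t_1$ we have $g(t)\ge g(t_1)/4$ on the compact set
$\{\rho_{t_1}(\cdot,K)\le2\lambda+1\}$, so a curve from $K$ of $g(t)$-length less
than $\lambda+\frac12$ cannot leave that set. Finitely many $t_1$ suffice. Now if
$\zeta<\infty$, the lengths of the paths $X_t$, $t<\zeta$, are bounded by
\eqref{bound}. If one $X(u)$ stayed in a compact set, the whole family would do
so, contrary to the definition of $\zeta$.
\end{proof}

In constant rank the family can be kept $C^1$, and the metric can be replaced by
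a Finsler metric.

\begin{thm}\label{finsler}
Let $L$ have constant rank. Let $G(t,\cdot)$ be a function on $T^*M$, positively
homogeneous of degree two, smooth off the zero section, with positive definite
Hessian along the fibres. Let $F$ be the Finsler metric dual to $\sqrt{2G}$.
Assume that $\{H,G\}=0$ for every $t$. Then there are a connection form and a
continuous function $k$ such that the horizontal diffusion over any $\varphi$
satisfies
$$
F(t,\partial_uX_t(u))\le
\exp\Big(-\frac12\int_0^tk(r,X_r(u))\,dr\Big)F(0,\dot\varphi(u)).
$$
If $G$ is quadratic, this family can be taken to be the solution of \eqref{ODE}
for a metric connection on $E$.
\end{thm}

\begin{proof}
Take $\sigma$ as in the proof of Theorem~\ref{rank}. Put $\Phi=F^2/2$ and
$h_i(p)=p(A_i)$. Under the Legendre transformation $p=\partial_v\Phi$ we have
$v=\partial_pG$ and $\partial_x\Phi=-\partial_xG$. By \eqref{der}, the coefficient
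of $dB^i(u)$ in $d\Phi(J)$ is therefore, at $v=J$,
\begin{equation}\label{mart}
\theta_i(p)-\sum_jh_j(p)\,\Omega_{ji}(v),\qquad\theta_i=\{h_i,G\}.
\end{equation}
Suppose that $\Omega$ makes these coefficients vanish. By \eqref{lip}, $J$ is
either identically zero or never zero. In the second case $\log F(J)$ has no
martingale part, and its drift is a continuous function of $(t,J)$, homogeneous
of degree zero. It is thus bounded above by a continuous function $-k(t,x)/2$,
which gives the estimate.

The vanishing of \eqref{mart} is an affine condition on $\Omega$. It is invariant
under the change of frame $\sigma\mapsto\sigma Q$,
$\Omega\mapsto Q^{-1}\Omega Q+Q^{-1}DQ$, with $Q$ orthogonal, since $\beta$ then
becomes $\beta Q$. By a partition of unity it suffices to satisfy it near each
ray of $T^*M$. We may assume there that $A_1,\dots,A_r$ are independent and that
the other $A_i$ vanish. Complete $h=(h_1,\dots,h_r)$ to linear fibre coordinates
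$(h,y)$. We know that $\sum_ih_i\theta_i=\{H,G\}=0$, and we need a skew $r\times r$
matrix $\omega$, homogeneous of degree one, with $\theta=\omega h$. Then
$\Omega_{ji}=\omega_{ij}$ will do.

Where $h\ne0$, take $\omega_{ij}=(\theta_ih_j-\theta_jh_i)/|h|^2$. Where $y\ne0$,
take
\begin{equation}\label{koszul}
\omega_{ij}(h,y)=\int_0^1s\,\big(\partial_{h_j}\theta_i-\partial_{h_i}\theta_j\big)(sh,y)\,ds.
\end{equation}
Indeed, differentiating $\sum_jh_j\theta_j=0$ gives
$\sum_jh_j\partial_{h_i}\theta_j=-\theta_i$, whence
$\sum_j\omega_{ij}h_j=\int_0^1\frac d{ds}\big(s\,\theta_i(sh,y)\big)ds=\theta_i$.
If $G$ is quadratic, \eqref{koszul} is valid on whole fibres and is linear in $p$.
It defines local metric connections on $E$, which we patch by a partition of
unity on $\R_+\times M$.
\end{proof}

\section{Application to optimal transport}\label{S4}

In this Section every $g(t)$ is complete and $L$-diffusions do not explode.
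Denote by $P_{s,t}$ the transition kernels. For probability measures $\mu,\nu$ and
a cost $c$, let $\SW_c(\mu,\nu)$ be the infimum of $\int c\,d\pi$ over the
couplings $\pi$ of $\mu$ and $\nu$. Let $\SW_{\infty,t}(\mu,\nu)$ be the infimum
of $\|\rho_t\|_{L^\infty(\pi)}$ over the same couplings.

\begin{thm}\label{OT}
For any $L$ and any $k\in\R$, we have $\kappa\ge k$ if and only if
\begin{equation}\label{Winf}
\SW_{\infty,t}(\mu P_{s,t},\nu P_{s,t})\le e^{-k(t-s)/2}\,\SW_{\infty,s}(\mu,\nu)
\end{equation}
for all $s\le t$ and all $\mu,\nu$. In this case, for every non-decreasing
$\psi\colon\R_+\to\R_+$ and $c(t)=\psi(e^{kt/2}\rho_t)$, the function
$t\mapsto\SW_{c(t)}(\mu P_{0,t},\nu P_{0,t})$ is non-increasing.
\end{thm}

\begin{remark}
For $a=g^{-1}$ the last assertion is \cite[Theorem 4.1]{ACT}. For a compact
manifold and data independent of time, Theorems \ref{main} and \ref{OT} show that
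\eqref{Winf} holds for some $k$ if and only if the symbol is a Killing tensor.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{OT}}]
Assume $\kappa\ge k$. Apply Theorem~\ref{main} b) and d) to a minimal
$g(s)$-geodesic from $x$ to $y$. We obtain a coupling of $P_{s,t}(x,\cdot)$ and
$P_{s,t}(y,\cdot)$ carried by $\{\rho_t\le e^{-k(t-s)/2}\rho_s(x,y)\}$. The set of
such couplings is compact and has a closed graph in $(x,y)$, so one of them can
be selected measurably. Integrating it against couplings of the laws at time $s$
gives \eqref{Winf} and the last assertion.

Conversely, assume \eqref{Winf}, say with $s=0$. Take $x$, $v$, $S$, $f$ as in
Step~4 above, and let $y=\exp_x(\delta v)$ with $\delta=t^{3/2}$. Iterating
Dynkin's formula gives $P_{0,t}f=f+tL(0)f+t^2f_2+O(t^3)$ uniformly, with $f_2$
smooth. Hence
$$
P_{0,t}f(y)-P_{0,t}f(x)=\delta\big(1+t\,d(Lf)(v)\big)+O(t^3).
$$
On the other hand, \eqref{Winf} and Taylor's formula along $g(t)$-geodesics bound
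the left-hand side by
\begin{multline*}
\delta e^{-kt/2}P_{0,t}(|df|_t)(x)+O(\delta^2)\\
=\delta\big(1+t\,(\partial_t+L-k/2)|df|_t\,(0,x)+o(t)\big)+O(t^3).
\end{multline*}
Here we used that $|df|_t$ is bounded, and smooth near $x$. Comparing the terms of
order $\delta t=t^{5/2}$ shows that the expression \eqref{boch} is at least $k$.
As $S$ is arbitrary, $\kappa(0,v)\ge k$.
\end{proof}

\section{First integrals and operators in dimension three}\label{S5}

We now allow an arbitrary constant in the bound. Fix a Riemannian metric with
distance $\rho$. The symbol $a$ and the Hamiltonian $H$ are taken at time $0$.

\begin{definition}
Let $U\subset M$ be open and $c>0$. A point $x\in U$ is \emph{$(U,c)$-coupled} to
$y$ if there are $t_0>0$ and $L$-diffusions $X$, $Y$ on one probability space,
starting at $x$, $y$, such that almost surely
$\rho(X_t,Y_t)\le c\,\rho(x,y)$ for all $t\le t_0$ before $X$ leaves $U$.
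\end{definition}

The two diffusions need not share a filtration, and $t_0$ may depend on $x$ and
$y$. So this is much less than a family with bounded derivative provides.

\begin{thm}\label{nec}
Suppose that each $x\in U$ is $(U,c)$-coupled to all points close enough to it.
Then
$$
c^{-1}|p(0)|\le|p(s)|\le c\,|p(0)|
$$
along every trajectory of the Hamiltonian flow of $H$ in $T^*U$. If the
hypothesis holds for all $c>1$, then $a$ is a Killing tensor on $U$.
\end{thm}

\begin{remark}
The supremum of $|p|$ along a maximal trajectory is then a homogeneous first
integral lying between $|p|$ and $c|p|$. This is a converse to
Theorem~\ref{finsler}, up to smoothness and convexity. The last assertion shows
that no new operators appear in Theorem~\ref{main} if the exponential is replaced
by any deterministic factor tending to $1$ as $t\downarrow s$.
\end{remark}

\begin{thm}\label{three}
Let $L$ be independent of time and of rank two, on a manifold of dimension three.

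{\rm a)} Suppose that $E$ is a contact structure near $x_0$. Then there are a
neighbourhood $U$ of $x_0$, a connection form on $U$ and a constant $C$ such that
the horizontal diffusion over any $C^1$ path $\varphi$ in $U$ satisfies
$$
|\partial_uX_t(u)|\le Ce^{Ct}|\dot\varphi(u)|
$$
until it leaves $U$.

{\rm b)} On Euclidean $\R^3$, with $r^2=x^2+y^2$, the kernel of
$$
\alpha=dz-(z-r^2)(x\,dy-y\,dx)
$$
is bracket generating. Suppose $E=\ker\alpha$, the metric on $E$ and the drift
being arbitrary. Let $U$ be a neighbourhood of $0$ and $c>0$. If $z_0>0$ is small
enough, then for all sufficiently small $\delta>0$ the point $(0,0,z_0)$ is not
$(U,c)$-coupled to $(0,0,z_0+\delta)$.
\end{thm}

\begin{remark}
Part b) answers the question of \cite{ACT} in the negative for degenerate
operators of constant rank. Indeed, let $\varphi(u)=(0,0,u)$, and suppose that a
family over $\varphi$ satisfied $|\partial_uX_t(u)|\le c$ for $0\le u\le u_0$ and
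$t\le t_0$, as long as $X(0)$ stays in a neighbourhood $U$ of $0$. Take a smaller
neighbourhood $U'$ with compact closure in $U$. For small $z_0$, the process $X(0)$
cannot leave $U$ before $X(z_0)$ leaves $U'$. So $\varphi(z_0)$ would be
$(U',c)$-coupled to $\varphi(z_0+\delta)$, contrary to b). The proof of b) uses
abnormal curves spiralling around a point of the Martinet surface, a phenomenon
known in sub-Riemannian geometry \cite{ZZ,BT}.
\end{remark}

Theorem~\ref{nec} and Theorem~\ref{three}~b) both follow from one inequality,
which is proved by the exponential tilting used for large deviations.

\begin{lem}\label{force}
Let $(\gamma,p)\colon[0,1]\to T^*U$ be smooth, with $\dot\gamma=a(\gamma)p$, and
set $\mathsf f=\dot p+\partial_xH(\gamma,p)$. Let $v$ be a unit vector at
$x=\gamma(0)$. If $x$ is $(U,c)$-coupled to $\exp_x(\delta v)$ for arbitrarily
small $\delta>0$, then
$$
-p(0)(v)\le c\,\Big(|p(1)|+\int_0^1|\mathsf f(s)|\,ds\Big).
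$$
\end{lem}

\begin{proof}
Choose functions $f_s$, smooth in $(s,x)$ and supported in a fixed compact set,
with $df_s(\gamma(s))=p(s)$. Put $V_s=\partial_sf_s+H(df_s)$. In a chart one checks
that $dV_s(\gamma(s))=\mathsf f(s)$; in particular $\mathsf f$ is a well defined
covector.

Fix a small $\delta$ for which a coupling $(X,Y)$ of $x$ and $y=\exp_x(\delta v)$
exists. For $\eps<t_0$ let $w(t,\cdot)=\exp(f_{t/\eps}/\eps)$. For a path $\omega$
in the one-point compactification of $M$, set
$$
\SE(\omega)=\frac{w(\eps,\omega_\eps)}{w(0,\omega_0)}
\exp\Big(-\int_0^\eps\frac{(\partial_t+L)w}{w}(t,\omega_t)\,dt\Big).
$$
Then $\E\,\SE(X)=\E\,\SE(Y)=1$ and, uniformly in $\omega$,
\begin{equation}\label{tilt}
\eps\log\SE(\omega)=f_1(\omega_\eps)-f_0(\omega_0)
-\int_0^1V_s(\omega_{\eps s})\,ds+O(\eps).
\end{equation}
Under $\Q=\SE(X)\,\P$, by Girsanov's theorem, $s\mapsto X_{\eps s}$ is a diffusion
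with generator $\eps L(\eps s)+a(\eps s)\,df_s$. As $\eps\to0$ it converges
uniformly in probability to the integral curve of $a\,df_s$ issued from $x$, which
is $\gamma$. So the event
$$
\mathcal A=\Big\{\sup_{s\le1}\rho(X_{\eps s},\gamma(s))\le\delta\Big\}
$$
satisfies $\Q(\mathcal A)\to1$. On $\mathcal A$ the process $X$ stays in $U$ up to
time $\eps$, so $\rho(X_{\eps s},Y_{\eps s})\le c\delta$. By \eqref{tilt} and
Taylor's formula, we have on $\mathcal A$
$$
\eps\log\frac{\SE(Y)}{\SE(X)}\ge f_0(x)-f_0(y)
-c\delta\Big(|p(1)|+\int_0^1|\mathsf f|\,ds\Big)-C\delta^2-C\eps,
$$
with $C$ independent of $\delta$ and $\eps$. But $\E_\Q[\SE(Y)/\SE(X)]=1$. Letting
$\eps\to0$, we conclude that
$$
f_0(x)-f_0(y)\le c\delta\Big(|p(1)|+\int_0^1|\mathsf f|\,ds\Big)+C\delta^2.
$$
Now divide by $\delta$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{nec}}]
On a trajectory of $H$ we have $\mathsf f=0$, and multiplying $p$ by a constant
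rescales time. Lemma~\ref{force} with $v=-p(0)/|p(0)|$ gives $|p(0)|\le c|p(s)|$
for $s>0$. Changing $p$ into $-p$ reverses time and gives the other inequality. If
$c$ is arbitrarily close to $1$, then $|p|$ is conserved, so $\{H,|p|^2\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{three}}]
a) By Theorem~\ref{finsler} it suffices to construct a suitable first integral $G$
over a neighbourhood of $x_0$. We use Melrose's normal form \cite{Me}, proved in
full in \cite[Theorem 2.1]{CHT}. Let $\Sigma^+$ be one of the two half-line bundles
annihilating $E$ near $x_0$. The theorem provides a homogeneous symplectic
diffeomorphism from a conic neighbourhood of $\Sigma^+$ into $\Sigma^+\times\R^2$,
which takes $2H$ to $\varrho\cdot(\xi_1^2+\xi_2^2)$. Here $\xi_1,\xi_2$ are
canonical coordinates on $\R^2$, and $\varrho$ is a smooth positive function on
$\Sigma^+$, homogeneous of degree one. In particular $\varrho$ extends to that
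conic neighbourhood with $\{H,\varrho\}=0$. We define it near $-\Sigma^+$ by
$\varrho(-p)=\varrho(p)$.

On $T^*_{x_0}M$ choose linear coordinates $(h,y)\in\R^2\times\R$ such that
$2H=|h|^2$ and $y$ is the fibre differential of $\varrho$ along $\Sigma^+$. On this
fibre,
$$
\varrho^2=y^2\big(1+\psi(h/y)\big)
$$
for small $h/y$, where $\psi$ is smooth and vanishes to second order at $0$. Let
$\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. For
small $\eta>0$ put $\chi_\eta=\chi(2H/\eta^2\varrho^2)$, extended by zero. This is
a smooth first integral, off the zero section, over a neighbourhood of $x_0$.

In a chart centred at $x_0$, consider the conic hypersurface
$\{x\cdot\partial_pH=0\}$. It contains the fibre over $x_0$, and the flow is
transverse to it at the points of that fibre where $h\ne0$. Prescribe the values
$y^2$ on this hypersurface and extend them along the flow. We get a smooth first
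integral $G_1$, homogeneous of degree two, on a conic neighbourhood of
$\{p\in T^*_{x_0}M\setminus0:|h|\ge\eta|y|/4\}$. Then
$$
G=\chi_\eta\varrho^2+(1-\chi_\eta)G_1+2\lambda H
$$
is a first integral, homogeneous of degree two and smooth off the zero section,
over a neighbourhood of $x_0$. On the fibre over $x_0$ it equals
$$
y^2+y^2\psi_\eta(h/y)+\lambda|h|^2,\qquad\psi_\eta=\chi_\eta\psi.
$$
The function $\psi_\eta$ is supported in the ball of radius $2\eta$, and its
derivatives of order $i\le2$ are $O(\eta^{2-i})$. So the Hessian of $G$ has
$yy$-entry $2+O(\eta^2)$, mixed entries $O(\eta)$, and $hh$-block $2\lambda+O(1)$.
It is positive definite for $\eta$ small and $\lambda$ large. This remains true on
nearby fibres, which proves a).

\smallbreak
b) The kernel of $\alpha$ is spanned by $A_1=\partial_x-y(z-r^2)\partial_z$ and
$A_2=\partial_y+x(z-r^2)\partial_z$. With $m=z-2r^2$ we find
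$$
[A_1,A_2]=2m\,\partial_z,\qquad
(A_1m)^2+(A_2m)^2=\big(16+(z-r^2)^2\big)r^2,
$$
and $A_1^2m(0)=-4$. So brackets of length at most four span $\R^3$ everywhere.

Suppose that $(0,0,z_0)$ is $(U,c)$-coupled to $(0,0,z_0+\delta)$ for arbitrarily
small $\delta>0$. Let $\gamma\colon[0,1]\to U$ be a smooth curve tangent to $E$,
starting at $(0,0,z_0)$, and let $\mu$ be a smooth positive function on $[0,1]$
with $\mu(0)=1$. Choose a smooth covector field $\xi$ along $\gamma$ with
$a\xi=\dot\gamma$, and apply Lemma~\ref{force} to $p=\xi-\Lambda\mu\alpha$ and
$v=\partial_z$. Differentiating $a\alpha=0$ gives
$(\partial_ia)\alpha=-a\,\partial_i\alpha$, whence
$$
\mathsf f=-\Lambda\big(\dot\mu\,\alpha+\mu\,\iota_{\dot\gamma}d\alpha\big)+O(1)
\qquad(\Lambda\to\infty).
$$
Dividing by $\Lambda$, we obtain in the limit
\begin{equation}\label{abn}
1\le c\,\Big(\mu(1)\,|\alpha(\gamma(1))|
+\int_0^1\big|\dot\mu\,\alpha+\mu\,\iota_{\dot\gamma}d\alpha\big|\,ds\Big).
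\end{equation}

In cylindrical coordinates $(r,\phi,z)$ we have $\alpha=dz-r^2(z-r^2)\,d\phi$, and
for $\gamma$ tangent to $E$,
$$
\iota_{\dot\gamma}d\alpha=r^2\dot\phi\,\alpha-2m\,\iota_{\dot\gamma}(dx\wedge dy).
$$
Fix $r_1>0$ such that $\{r\le r_1,\ 0\le z\le2r_1^2\}\subset U$, and write
$z_0=2r_0^2$ with $r_0<r_1$. Let $\gamma$ first run radially from $r=0$ to $r=r_0$
at height $z_0$, with $\phi=0$ and $\mu=1$. This part contributes at most $4r_0^3$
to the integral in \eqref{abn}. Then let $\gamma$ follow the spiral
$$
z=2r^2,\qquad\phi=2r_0^{-2}-2r^{-2},\qquad\mu=(r_0/r)^4,\qquad r_0\le r\le r_1.
$$
The spiral is tangent to $E$. Along it $m=0$ and $\dot\mu+\mu r^2\dot\phi=0$, so it
contributes nothing to the integral. We parametrize $\gamma$ so that it stops to
infinite order at the junction, which makes $\gamma$ and $\mu$ smooth. Now
\eqref{abn} gives
$$
1\le c\,\big(C(r_0/r_1)^4+4r_0^3\big),
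$$
with $C$ independent of $r_0$. This is false for small $r_0$.
\end{proof}

\end{document}
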